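\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\var}{\varepsilon}

\begin{document}
\title{\bf Extremal K\"ahler potentials and the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 32U05, 52A40, 53D20}

\begin{abstract}
Lempert proved existence, uniqueness, and a moment map characterization for the extremals of Monge--Amp\`ere energy among the K\"ahler potentials that come from a complex group orbit and lie on one side of a barrier. We give a short proof of these results, based on calculus in one variable and the three lines theorem. The proof also removes the differentiability assumption from the uniqueness theorem.
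\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of John \cite{J48}, with its converse \cite{B92}, recognizes the ellipsoid of largest volume in a convex body by the way its points of contact with the boundary balance each other. Complex ellipsoids are treated in \cite{A+21}. In \cite{L24} Lempert found a version of this theorem on compact K\"ahler manifolds, with potentials in place of ellipsoids and energy in place of volume. The purpose of this note is to prove his two main theorems by elementary means.

Let $(M,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let
\[
\cH=\{u\in C^\infty(M,\bR):\omega_u=\omega+i\ddb u>0\}.
\]
Monge--Amp\`ere energy $E:\cH\to\bR$ is determined by $E(0)=0$ and by its variation along smooth paths,
\begin{equation}\label{energy}
\frac d{dt}E(u_t)=\frac1V\int_M\dot u_t\,\omega_{u_t}^n,\qquad V=\int_M\omega^n.
\end{equation}
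Let $G$ be a connected compact Lie group of holomorphic isometries of $M$, not necessarily acting effectively. Its complexification $G^\bC$ then acts on $M$ holomorphically. Write $\fg$ for the Lie algebra of $G$, and $X_M$ for the vector field induced by $X\in\fg$. We assume that there is a moment map $\mu:M\to\fg^*$, normalized by
\[
d\langle\mu,X\rangle=-\iota(X_M)\omega,\qquad \int_M\langle\mu,X\rangle\,\omega^n=0.
\]

\begin{defn}
We call $u\in\cH$ admissible when $\omega_u=g^*\omega$ for some $g\in G^\bC$.
\end{defn}

Fix a continuous function $v_0:M\to\bR$, the barrier. Lempert's problems are
\begin{align}
&\max\{E(v): v\text{ admissible},\ v\le v_0\},\label{max}\\
&\min\{E(v): v\text{ admissible},\ v\ge v_0\}.\label{min}
\end{align}
An admissible potential that satisfies the constraint of a problem will be called a competitor in it. For a competitor $u$ with $\omega_u=g^*\omega$, the analog of John's condition is
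\begin{equation}\label{john}
0\in\operatorname{conv}\mu(gC_u),\qquad\text{where } C_u=\{x\in M:u(x)=v_0(x)\}
\end{equation}
and conv means convex hull. Uniqueness depends on a property of the action. Let $N_X$ be the set where both $\langle\mu,X\rangle$ and its differential vanish. The property is
\begin{equation}\label{nondeg}
0\notin\operatorname{conv}\mu(N_X)\qquad\text{for all } X\in\fg\setminus\{0\}.
\end{equation}

\begin{thm}\label{thmmax}
Problem \eqref{max} has a solution. A competitor is a solution if and only if it satisfies \eqref{john}. Under \eqref{nondeg} there is only one solution.
\end{thm}

\begin{thm}\label{thmmin}
Problem \eqref{min} has a solution. When $\omega+i\ddb v_0\ge0$ in the sense of currents, a competitor is a solution if and only if it satisfies \eqref{john}. Under \eqref{nondeg} there is only one solution, provided $\omega+i\ddb v_0\ge\var\omega$ in the sense of currents for some $\var>0$.
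\end{thm}

These are Theorems 1.2 and 1.3 of \cite{L24}, except that the last statement is proved there for $v_0\in C^2(M)$ with $\omega+i\ddb v_0>0$. By compactness such a $v_0$ satisfies our hypothesis.

The only earlier proof we know is the original one, which rests on the geometry of $\cH$. To see that the constraint $v\ge v_0$ is convex, it identifies Mabuchi's geodesics \cite{M87} with plurisubharmonic envelopes, by way of the homogeneous Monge--Amp\`ere equation \cite{S92} and its foliation \cite{BK77}. A second argument, with Hopf's boundary lemma on the leaves, gives uniqueness of the minimizer; this is where $v_0$ has to be differentiated. The proof also uses Green's operator and a determination of the stabilizer of $\omega$ in $G^\bC$.

None of this is needed below. We prove an inequality at each contact point separately, by applying the three lines theorem on the orbit of that point under a complex one parameter group (Lemma \ref{key}). If $\omega+i\ddb v_0$ is strictly positive, then a fraction $1-\delta$ of $\omega$ already suffices to produce a subharmonic function, and the unused fraction $\delta$ makes the inequality strict unless the point is fixed. Thus one computation gives both the sufficiency of \eqref{john} and uniqueness.

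This lemma is what we add; the other ideas are known. The potentials $\varphi_{tX}$ of section 2 are Mabuchi's geodesics, and they are used throughout \cite{L24}. At a fixed point of $M$ they are, as functions of $t$, Kempf--Ness functions, whose convexity is standard \cite{KN79}, \cite[Chapter 4]{GRS21}, \cite{BG17}. Our orbits correspond to the leaves of Lempert's foliation, and for $\delta=0$ our subharmonic function occurs, in other notation, in \cite[sections 5, 9]{L24}. The arguments for existence and for the necessity of \eqref{john} are shortened forms of his, and averaging over contact points goes back to the convex case \cite{B92}. No result of \cite{L24} is assumed. We do not address the localized uniqueness criterion \cite[Proposition 5.2]{L24} or the applications to vector bundles.

Contents. Section 2 writes all admissible potentials in closed form and restricts them to orbits. Existence is proved in section 3, the characterization in section 4, and uniqueness in section 5.

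\section{Background}

We use two textbook facts.

{\bf Polar decomposition.} Every element of $G^\bC$ has the form $\gamma\exp iX$ with $\gamma\in G$, $X\in\fg$; see \cite[Chapter 2 and Appendix B]{GRS21}. The group $t\mapsto\exp itX$ acts on $M$ as the flow of $JX_M$, where $J$ is the complex structure.

{\bf The three lines theorem.} If $F$ is subharmonic on $\bC$ and bounded on every vertical strip of finite width, then $q(t)=\sup_{\theta\in\bR}F(t+i\theta)$ is convex. (If an affine function $\ell$ agrees with $q$ at $a$ and $b$, apply the maximum principle on $a\le t\le b$ to $F-\ell(t)+\eta(t^2-\theta^2)$, and let $\eta\downarrow0$.)

{\bf Admissible potentials.} For $X\in\fg$ define
\[
h_X=-2\langle\mu,X\rangle,\qquad \varphi_X=\int_0^1(\exp i\tau X)^*h_X\,d\tau .
\]
Then $\varphi_X(x)$ is smooth in $(X,x)$, and $\varphi_{tX}=\int_0^t(\exp i\tau X)^*h_X\,d\tau$. Since $dh_X=2\iota(X_M)\omega$, the critical points of $h_X$ are the zeros of $X_M$. These points are fixed by $\exp i\tau X$, so $\varphi_X=h_X$ there. Moreover $\iota(JX_M)\omega=-\frac12dh_X\circ J=\frac i2(\bar\partial-\partial)h_X$, and Cartan's formula gives
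\begin{equation}\label{lie}
\cL_{JX_M}\omega=i\ddb h_X.
\end{equation}

\begin{lem}\label{param}
Let $u\in\cH$ and $g\in G^\bC$ satisfy $\omega_u=g^*\omega$. The admissible potentials are exactly the functions
\begin{equation}\label{form}
v=u+g^*\varphi_X+c,\qquad X\in\fg,\ c\in\bR,
\end{equation}
and for these $E(v)=E(u)+c$.
\end{lem}

\begin{proof}
Put $u_t=u+g^*\varphi_{tX}$ and $g_t=(\exp itX)g$. Then $\dot u_t=g_t^*h_X$. By \eqref{lie} the forms $\omega_{u_t}$ and $g_t^*\omega$ have the same $t$-derivative, and they agree at $t=0$. Hence $\omega_{u_t}=g_t^*\omega$, and $u_t$ is admissible. By \eqref{energy},
\[
\frac d{dt}E(u_t)=\frac1V\int_Mg_t^*(h_X\omega^n)=0,
\]
so $E(u_1+c)=E(u_1)+c=E(u)+c$. Conversely, suppose $\omega_v=k^*\omega$ with $k\in G^\bC$, and write $kg^{-1}=\gamma\exp iX$. As $\gamma^*\omega=\omega$, we get $\omega_v=g_1^*\omega=\omega_{u_1}$. Thus $v-u_1$ is pluriharmonic on $M$, and so constant.
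\end{proof}

{\bf Orbits.} Given $X\in\fg$ and $y\in M$, consider the holomorphic curve $z:\bC\to M$ and the function $p:\bR\to\bR$,
\begin{equation}\label{zp}
z(s)=(\exp isX)y,\qquad p(t)=\varphi_{tX}(y).
\end{equation}
Thus $p(0)=0$ and $p'(0)=h_X(y)$. We always write $s=t+i\theta$.

\begin{lem}\label{orbit}
(a) $p(t)\ge th_X(y)$. If $X_M(y)\ne0$, the inequality is strict for $t\ne0$.

(b) $z^*\omega=i\ddb p$, where $p=p(t)$ is regarded as a function of $s$.

(c) $\varphi_X(z(s))=p(t+1)-p(t)$.
\end{lem}

\begin{proof}
We have $\partial_tz=JX_M$ and $\partial_\theta z=-X_M$. Since $dh_X(X_M)=2\omega(X_M,X_M)=0$, the function $h_X\circ z$ is independent of $\theta$, and therefore $h_X(z(s))=p'(t)$. Integration from $s$ to $s+1$ gives (c). Differentiation gives, with the vector fields evaluated at $z(s)$,
\[
p''(t)=dh_X(JX_M)=2\omega(X_M,JX_M)=2(z^*\omega)(\partial_t,\partial_\theta).
\]
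So $p''\ge0$, and $p''(0)>0$ if $X_M(y)\ne0$, which proves (a). Finally, $z^*\omega=\frac12p''\,dt\wedge d\theta=i\ddb p$.
\end{proof}

\section{Existence of extremals}

\begin{prop}\label{exist}
Both \eqref{max} and \eqref{min} have solutions.
\end{prop}

\begin{proof}
By Lemma \ref{param} with $u=0$ and $g$ the identity, the admissible potentials are the functions $\varphi_X+c$, of energy $c$. For given $X$ the best choice of $c$ in the two problems is, respectively,
\[
a(X)=\min_M(v_0-\varphi_X),\qquad b(X)=\max_M(v_0-\varphi_X).
\]
These are continuous functions of $X$ that depend only on $X_M$. So we may restrict $X$ to a linear complement $\fg'$ of $\{X:X_M=0\}$, on which we fix a norm.

If $0\neq X\in\fg'$, then $h_X$ is nonconstant with mean zero, and so takes both signs. By homogeneity and compactness of the unit sphere, there is a $\kappa>0$ such that $\max h_X\ge\kappa|X|$ and $\min h_X\le-\kappa|X|$ on $\fg'$. At the points where $h_X$ attains these extrema, $\varphi_X=h_X$. Hence
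\[
a(X)\le\max v_0-\kappa|X|,\qquad b(X)\ge\min v_0+\kappa|X|.
\]
It follows that $a$ attains its maximum and $b$ its minimum.
\end{proof}

\section{Characterization of the extremals}

Fix a competitor $u$ in either problem and any $g\in G^\bC$ with $\omega_u=g^*\omega$. Set
\[
f=(v_0-u)\circ g^{-1},\qquad Z=\{f=0\}=gC_u.
\]
In problem \eqref{max} we have $f\ge0$, and the potential \eqref{form} is a competitor precisely when $\varphi_X+c\le f$. In problem \eqref{min} we have $f\le0$, and the condition is $\varphi_X+c\ge f$. In both problems $c=E(v)-E(u)$. Note also that
\begin{equation}\label{curv}
\omega+i\ddb f=(g^{-1})^*(\omega+i\ddb v_0).
\end{equation}

\begin{prop}\label{nec}
If $u$ solves \eqref{max} or \eqref{min}, then \eqref{john} holds.
\end{prop}

\begin{proof}
If not, the compact convex set $\operatorname{conv}\mu(Z)$ can be separated from $0$: there is an $X\in\fg$ with $h_X>0$ on $Z$. Then $f$ has no zero on the compact set $\{h_X\le0\}$, so $h_X+A|f|\ge2\eta$ on $M$ for suitable $A,\eta>0$. Consequently $|f|+th_X\ge2\eta t$ for $0<t\le1/A$. Since $\varphi_{\pm tX}=\pm th_X+O(t^2)$ uniformly on $M$, for small $t>0$
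\[
|f|-\varphi_{-tX}\ge\eta t\qquad\text{and}\qquad |f|+\varphi_{tX}\ge\eta t.
\]
In problem \eqref{max} the first inequality reads $\varphi_{-tX}+\eta t\le f$. In problem \eqref{min} the second reads $\varphi_{tX}-\eta t\ge f$. Either way we have found a competitor better than $u$.
\end{proof}

The converse, and later uniqueness, come from the next lemma.

\begin{lem}\label{key}
Let $y\in Z$, $X\in\fg$, and $c\in\bR$.

(a) If $\varphi_X+c\le f$, then $c+h_X(y)\le0$. Equality implies $X_M(y)=0$.

(b) Suppose $f\le0$ and $\omega+i\ddb f\ge\delta\omega$ as currents, with some $\delta\ge0$. If $\varphi_X+c\ge f$, then $c+h_X(y)\ge0$. When $\delta>0$, equality implies $X_M(y)=0$.
\end{lem}

\begin{proof}
Let $z,p$ be as in \eqref{zp}. In (a), evaluation at $y$ gives $c+p(1)\le0$, and the claim follows from Lemma \ref{orbit}(a).

In (b), $f+(1-\delta)w$ is plurisubharmonic whenever $w$ is a local potential of $\omega$. By Lemma \ref{orbit}(b), then,
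\[
F(s)=f(z(s))+(1-\delta)p(t)
\]
is subharmonic on $\bC$. It is bounded on vertical strips, so $q(t)=\sup_\theta F(t+i\theta)$ is convex. Because $f\le0$ and $f(y)=0$, we have $q\le(1-\delta)p$ with equality at $t=0$. A supporting line of $q$ at $0$ must therefore be the tangent of $(1-\delta)p$ there. This gives
\[
q(-1)\ge-(1-\delta)h_X(y).
\]
On the line $t=-1$, Lemma \ref{orbit}(c) shows that $f\circ z\le c+\varphi_X\circ z=c-p(-1)$. Hence
\[
q(-1)\le c-\delta p(-1).
\]
Together the two estimates yield
\[
c+h_X(y)\ge\delta\big(p(-1)+h_X(y)\big).
\]
By Lemma \ref{orbit}(a) the expression in parentheses is nonnegative, and positive unless $X_M(y)=0$.
\end{proof}

\begin{prop}\label{suff}
Assume \eqref{john}, and in problem \eqref{min} assume also $\omega+i\ddb v_0\ge0$. Then $u$ is a solution.
\end{prop}

\begin{proof}
By \eqref{john} there are finitely many points $y_j\in Z$ and weights $m_j>0$ with $\sum m_j=1$ and $\sum m_j\mu(y_j)=0$. For any competitor $v$, written as in \eqref{form},
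\begin{equation}\label{average}
E(v)-E(u)=c=\sum_jm_j\big(c+h_X(y_j)\big).
\end{equation}
In problem \eqref{max} every term of the sum is $\le0$, by Lemma \ref{key}(a). In problem \eqref{min} every term is $\ge0$, by \eqref{curv} and Lemma \ref{key}(b) with $\delta=0$.
\end{proof}

\section{Uniqueness of extremals}

\begin{prop}\label{unique}
Assume \eqref{nondeg}, and in problem \eqref{min} assume also $\omega+i\ddb v_0\ge\var\omega$ with $\var>0$. Then the problem has at most one solution.
\end{prop}

\begin{proof}
Let $u$ and $v$ be solutions, and write $v$ as in \eqref{form}; thus $c=0$. By Proposition \ref{nec}, $u$ satisfies \eqref{john}, so we can choose $y_j,m_j$ as in the last proof. In problem \eqref{min}, \eqref{curv} and the compactness of $M$ give $\omega+i\ddb f\ge\var(g^{-1})^*\omega\ge\delta\omega$ with some $\delta>0$.

The terms in \eqref{average} all have the same sign and add up to $0$, so each of them vanishes. This means $h_X(y_j)=0$, and by the equality case of Lemma \ref{key} also $X_M(y_j)=0$. Hence all $y_j$ lie in $N_X$, and $0=\sum m_j\mu(y_j)\in\operatorname{conv}\mu(N_X)$. Now \eqref{nondeg} forces $X=0$, that is, $v=u$.
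\end{proof}

Theorems \ref{thmmax} and \ref{thmmin} follow from Propositions \ref{exist}, \ref{nec}, \ref{suff}, and \ref{unique}.

\end{document}
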